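\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,dsfont}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hP}{\widehat{\Phi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Zeros in the hyperelliptic ensemble]{A reflection formula and the $1$-level density in the hyperelliptic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bui and Florea for the $1$-level density of zeros of quadratic Dirichlet $L$-functions over $\mathbb{F}_q[x]$, with all of its secondary terms, uniformly in $q$ and $g$, and with a slightly smaller error. The proof rests on an exact identity which turns a character sum over square-free polynomials into another sum over square-free polynomials. Every secondary term is the contribution of the constant polynomial $1$ to the second sum. The same idea also yields the pair correlation.
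\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the lower order terms in the statistics of zeros of $L(s,\chi_D)$, where $D$ runs over the set $\HH_{2g+1}$ of monic, square-free polynomials of degree $2g+1$ in $\mathbb{F}_q[x]$. Our aim is a simple proof of the main theorem of Bui and Florea \cite{bf}.

According to the conjectures of Katz and Sarnak \cite{ks}, the low-lying zeros of quadratic $L$-functions have symplectic statistics. For test functions whose Fourier transform is supported in $(-2,2)$, the $1$-level density was found by \"Ozl\"uk and Snyder \cite{os} over $\mathbb{Q}$, under GRH, and by Rudnick \cite{rudnick} over $\mathbb{F}_q[x]$. Bui and Florea \cite{bf} made the function field result uniform in $q$. They also discovered terms of sizes $q^{-4g/3}/g$, $q^{-8g/5}/g,\ldots$, which are too small to be seen by the Ratios Conjecture \cite{cfz}.

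The arguments in \cite{rudnick}, \cite{bf} and the later work of Bui, Florea and Keating \cite{bfk} share a plan. One sieves out the square-free condition on $D$, dualizes each of the resulting sums over monic polynomials, with separate formulas for odd and even degree, and collects the perfect squares on the dual side. Rudnick dualizes with the functional equation, while \cite{bf} and \cite{bfk} use Gauss sums and the Poisson formula of \cite{florea}. To reach the secondary terms, \cite{bf} also uses the P\'olya--Vinogradov inequality and treats two families of ranges of frequencies separately. Bucur, Costa, David, Guerreiro and Lowry-Duda \cite{bcdgl} have an easier method for the full moduli space of hyperelliptic curves, but it is limited to support in $(-1,1)$ and does not detect these terms.

Here we keep the square-free condition. It contributes a factor $1-qu^2$ to the generating series, and this factor satisfies a functional equation of the same shape as that of the $L$-function. The dual of a square-free sum is therefore again a square-free sum. For a prime $P$ of degree $2n$ we obtain
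\begin{equation}\label{intro}
\sum_{D\in\HH_{2g+1}}\chi_D(P)=q^{2r-n}\bigg(\sum_{V\in\HH_{\leq 2n-2r}}\chi_V(P)-q\sum_{V\in\HH_{\leq 2n-2r-1}}\chi_V(P)\bigg),
\end{equation}
where $r$ is the remainder of $g$ modulo $2n$. The only square on the right is $V=1$. On summing over $P$, this one term gives both the transition at the point $1$ of the support and all the secondary terms, and Weil's theorem bounds the rest. There is no sieve, no Gauss sum and no sum over dual squares, and one calculation covers all even frequencies. The odd frequencies vanish by symmetry. The P\'olya--Vinogradov bound that we need is the trivial estimate for the right side of \eqref{intro}.

Several of the ingredients are borrowed. The use of the functional equation followed by Weil's bound is due to Rudnick \cite{rudnick}, whose argument is the closest to ours. The generating series for square-free polynomials underlies Lemma 2.2 of \cite{florea}. Recurrences in the genus were studied by Bergstr\"om \cite{bergstrom}, and the periodicity in \eqref{intro} is implicit in \cite{rudnick} and \cite{bf}. The vanishing of odd traces, by quadratic twisting, is known for the full moduli space \cite{bergstrom}, \cite{chinis}. The step that we have not seen elsewhere is the reflection of the square-free sum itself.

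We state the results in Section \ref{results}. Section \ref{prelim} recalls the classical facts we use and proves four short lemmas, and Section \ref{density} completes the proof of the main theorem. Section \ref{pair}, which is not needed for that proof, applies the method to the pair correlation.

\section{Statement of results}\label{results}

Let $q$ be an odd prime power and let $g,N\geq1$ be integers. We write $\MM$, $\HH$ and $\PP$ for the sets of monic, monic square-free and monic irreducible polynomials in $\mathbb{F}_q[x]$. A subscript $m$ or $\leq m$ restricts the degree $d(f)$, and gives the empty set if $m<0$. The letters $P,Q$ are reserved for elements of $\PP$, and $|f|=q^{d(f)}$. Angle brackets denote the average over $D\in\HH_{2g+1}$, a set of size
\[
H=(q-1)q^{2g}.
\]

Fix a real, even trigonometric polynomial, written as
\[
\Phi(2g\theta)=\frac1{2g}\sum_{|n|\leq N}\hP\Big(\frac n{2g}\Big)e(n\theta),\qquad e(\theta)=e^{2\pi i\theta}.
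\]
Everything below is linear in $\Phi$, so we normalize by $|\hP(\frac n{2g})|\leq1$. All implied constants are then absolute. With the angles $\theta_{j,D}$ defined in \eqref{weil}, put
\[
\Sigma_1(\Phi,g,D)=\sum_{j=1}^{2g}\Phi(2g\theta_{j,D}).
\]
Sums over $n\leq y$ start at $n=1$, and we set
\[
c(\Phi,g)=\frac1g\sum_{n\leq \frac N2}\hP\Big(\frac ng\Big)\gamma(n),\qquad \gamma(n)=q^{-n}\sum_{d(P)|n}\frac{d(P)}{|P|+1}.
\]

\begin{theorem}\label{main}
Suppose that $\frac{2g}{2K+1}\leq N\leq\frac{2g-1}{2K-1}$ with an integer $K\geq1$. For every integer $K'\geq K$,
\begin{align*}
\big\langle\Sigma_1(\Phi,g,D)\big\rangle={}&\hP(0)-\frac1g\sum_{n\leq\frac N2}\hP\Big(\frac ng\Big)+c(\Phi,g)\\
&-\sum_{k=K}^{K'}\frac{\mathds{1}_{(2k+1)|g}}{g(q-1)}\hP\Big(\frac1{2k+1}\Big)q^{-\frac{4kg}{2k+1}}\\
&+\frac1g\sum_{k=K}^{K'}\ \sum_{\frac{g+1}{2k+1}\leq n\leq\min\{\frac N2,\frac{g-1}{2k}\}}\hP\Big(\frac ng\Big)q^{-4kn}\\
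&+O\big(q^{\min\{\frac N2,\frac g{2K}\}-2g-1}/K\big)+O\big(q^{\frac{g-1}{K'+1}-2g}/g\big).
\end{align*}
If instead $2g\leq N<4g$, then
\[
\big\langle\Sigma_1(\Phi,g,D)\big\rangle=\hP(0)-\frac1g\sum_{n\leq g}\hP\Big(\frac ng\Big)+c(\Phi,g)-\frac{\hP(1)}{g(q-1)}+O\big(q^{\frac N2-2g-1}\big).
\]
\end{theorem}

\begin{remark}
This contains Theorem 2.1 of \cite{bf}. The main terms and the error involving $K'$ are the same. The other two errors appear there with the exponents $\min\{\frac N2,\frac{g-1}{2K}\}-2g-\frac12$ and $\frac N2-2g-\frac12$. These are at least as large as ours, because $\frac1{2K}\leq\frac12$.
\end{remark}

For the pair correlation, put
\[
\Sigma_2(\Phi,g,D)=\frac1{2g}\sum_{1\leq i,j\leq2g}\Phi\big(2g(\theta_{i,D}-\theta_{j,D})\big).
\]
With $\Lambda$ the von Mangoldt function, the diagonal terms are described by
\[
\Delta(n)=q^{-n}\sum_{\substack{f_1,f_2\in\MM_n\\ f_1f_2=\square}}\Lambda(f_1)\Lambda(f_2)\prod_{P|f_1f_2}\frac{|P|}{|P|+1}.
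\]

\begin{theorem}\label{pairthm}
Suppose that $\frac g{K+1}\leq N\leq\frac{g-1}K$ with an integer $K\geq1$. For $K\leq K'<g$,
\begin{align*}
&\big\langle\Sigma_2(\Phi,g,D)\big\rangle=\hP(0)+\frac1{2g^2}\sum_{n\leq N}\hP\Big(\frac n{2g}\Big)\Delta(n)\\
&\quad+\sum_{k=K}^{K'}\frac{k+1}{2g^2}\bigg(\frac{\mathds{1}_{(k+1)|g}}{q-1}\hP\Big(\frac1{2k+2}\Big)q^{-\frac{2kg}{k+1}}-\sum_{\frac{g+1}{k+1}\leq n\leq N}\hP\Big(\frac n{2g}\Big)q^{-2kn}\bigg)\\
&\quad+O\big(Kq^{\frac{3g}{2(K+1)}-2g-1}/g^2\big)+O\big(q^{N-2g-1}\big)+O\big(K'q^{\frac{2(g-1)}{K'+1}-2g-1}/g^2\big).
\end{align*}
If instead $g\leq N<2g$, then
\begin{align*}
\big\langle\Sigma_2(\Phi,g,D)\big\rangle={}&\hP(0)+\frac1{2g^2}\sum_{n\leq N}\hP\Big(\frac n{2g}\Big)\Delta(n)+\frac{\hP(\frac12)}{2g^2(q-1)}\\
&-\frac1{2g^2}\sum_{g<n\leq N}\hP\Big(\frac n{2g}\Big)+O\big(q^{-\frac g2-\frac12}/g^2\big)+O\big(q^{N-2g-1}\big).
\end{align*}
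\end{theorem}

\begin{remark}
The pairs $f_1=f_2$ contribute
\[
q^{-n}\sum_{d(P)|n}d(P)^2-q^{-n}\sum_{d(P)|n}\frac{d(P)^2}{|P|+1}
\]
to $\Delta(n)$. The other pairs occur only when $n=2m$, and contribute
\[
\big(1-\gamma(m)\big)^2-q^{-2m}\sum_{d(P)|m}\frac{d(P)^2|P|^2}{(|P|+1)^2}.
\]
Expanding these gives the two leading sums and the terms $c_1,\ldots,c_4$ in Theorem 2.2 of \cite{bf}. In two places our formula agrees with the proof in the arXiv version of \cite{bf} rather than with the statement there: $c_1$ carries a minus sign, and the first error has a factor $K$. The factor $\log K'$ and the extra error $O(q^{N-2g}/g^2)$ in that statement are not needed.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Quadratic Dirichlet $L$-functions over function fields}

We use three classical facts, for which see \cite{rosen}; Chapters 2, 3, 5, 14 and 17. The first is the identity $\prod_P(1-u^{d(P)})=1-qu$, or equivalently the Prime Polynomial Theorem
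\begin{equation}\label{ppt}
\sum_{f\in\MM_n}\Lambda(f)=\sum_{d(P)|n}d(P)=q^n.
\end{equation}
Here $\Lambda(P^j)=d(P)$ for $j\geq1$, and $\Lambda$ vanishes elsewhere on $\MM$.

The second concerns the Jacobi symbol $\chi_V(f)=\big(\frac Vf\big)$. By quadratic reciprocity, $\chi_V(F)=\chi_F(V)$ whenever $V,F\in\MM$ and $d(F)$ is even.

The third is the functional equation together with the Riemann Hypothesis, proved by Weil \cite{weil}. Let $V\in\HH$, $V\neq1$, and write $d(V)=2\delta+1+\lambda$ with $\lambda\in\{0,1\}$. Then
\[
\LL(u,\chi_V):=\sum_{f\in\MM}\chi_V(f)u^{d(f)}=\prod_P\big(1-\chi_V(P)u^{d(P)}\big)^{-1}
\]
equals $(1-u)^\lambda\LL^*(u,\chi_V)$, where, for some real $\theta_{j,V}$,
\begin{equation}\label{weil}
\LL^*(u,\chi_V)=\prod_{j=1}^{2\delta}\big(1-uq^{\frac12}e(-\theta_{j,V})\big)=(qu^2)^\delta\LL^*\Big(\frac1{qu},\chi_V\Big).
\end{equation}

Put $t_n(V)=\sum_je(-n\theta_{j,V})$. Logarithmic differentiation gives, for $n\geq1$,
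\begin{equation}\label{explicit}
\sum_{f\in\MM_n}\Lambda(f)\chi_V(f)=-\lambda-q^{\frac n2}t_n(V).
\end{equation}
In particular $t_n$ is real and $t_{-n}=t_n$. Proper prime powers contribute at most $\sum_{d\leq n/2}q^d\ll q^{n/2}$ to the left side, and $|t_n(V)|\leq d(V)$. Using \eqref{ppt} when $V=1$, we conclude that for every $V\in\HH$,
\begin{equation}\label{primes}
n\sum_{P\in\PP_n}\chi_V(P)=\mathds{1}_{V=1}\,q^n+O\big((d(V)+1)q^{\frac n2}\big).
\end{equation}

\subsection{Preliminary lemmas}

For $f\in\MM$ and $m\in\mathbb{Z}$, let
\[
B_m(f)=\sum_{V\in\HH_{\leq m}}\chi_V(f),\qquad S(f)=\sum_{D\in\HH_{2g+1}}\chi_D(f)=B_{2g+1}(f)-B_{2g}(f).
\]
The sum $B_m(f)$ has at most $\frac32q^m$ terms.

\begin{lemma}\label{series}
Let $F\in\HH_{2n}$ with $n\geq1$, and consider the polynomial of degree $2n$
\[
\NN_F(u)=(1-qu^2)\LL^*(u,\chi_F)=\sum_{m\in\mathbb{Z}}b_mu^m.
\]
Then
\[
\sum_{m\geq0}B_m(F)u^m=\frac{\NN_F(u)}{\prod_{P|F}(1-u^{2d(P)})}\qquad\text{and}\qquad b_m=-q^{m-n}b_{2n-m}.
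\]
\end{lemma}

\begin{proof}
By reciprocity,
\[
\sum_{V\in\HH}\chi_V(F)u^{d(V)}=\prod_P\big(1+\chi_F(P)u^{d(P)}\big)=\LL(u,\chi_F)\prod_{P\nmid F}\big(1-u^{2d(P)}\big).
\]
Taken over all $P$, the last product would be $1-qu^2$. Dividing by $1-u$ gives the first claim. Next, $1-qu^2=-qu^2\big(1-q(qu)^{-2}\big)$, so \eqref{weil} with $\delta=n-1$ shows that $\NN_F(u)=-(qu^2)^n\NN_F(1/qu)$. Comparing coefficients gives the second claim.
\end{proof}

We can now prove the reflection formula \eqref{intro}.

\begin{lemma}\label{reflection}
Let $P\in\PP_{2n}$ and write $g=2kn+r$ with $0\leq r<2n$. Then
\[
S(P)=q^{2r-n}\big(B_{2n-2r}(P)-qB_{2n-2r-1}(P)\big).
\]
In particular $|S(P)|\leq3|P|^{\frac12}$.
\end{lemma}

\begin{proof}
By Lemma \ref{series}, $\sum_mB_m(P)u^m=\NN_P(u)/(1-u^{4n})$. Hence $B_m(P)=b_m$ for all $m<4n$, and $B_m(P)$ has period $4n$ for $m\geq0$. Since $2g\equiv2r\pmod{4n}$,
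\[
S(P)=b_{2r+1}-b_{2r}=q^{2r-n}\big(b_{2n-2r}-qb_{2n-2r-1}\big),
\]
which is the formula. The bound follows by counting the terms on its right side.
\end{proof}

\begin{lemma}\label{squares}
For $j\geq1$ we have $S(P^{2j})=H\frac{|P|}{|P|+1}+O(1)$.
\end{lemma}

\begin{proof}
For $m\in\mathbb{Z}$ write $|\HH_m|=(1-\frac1q)q^m+\varepsilon_m$. Then $\varepsilon_m=0$ for $m\geq2$ and $|\varepsilon_m|\leq\min\{1,q^m\}$ otherwise, so $\sum_m|\varepsilon_m|\ll1$. The elements of $\HH$ prime to $P$ have generating series $(1+u^{d(P)})^{-1}\sum_m|\HH_m|u^m$. Therefore
\[
S(P^{2j})=\sum_{i\geq0}(-1)^i|\HH_{2g+1-id(P)}|=H\sum_{i\geq0}(-|P|)^{-i}+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{odd}
For odd $n\geq1$ we have $\langle t_n(D)\rangle=0$.
\end{lemma}

\begin{proof}
Let $\eta$ be the quadratic character of $\mathbb{F}_{q^n}$. If $P^j$ has degree $n$, then $\chi_D(P^j)=\eta(D(\alpha))$ for each of the $d(P)$ roots $\alpha$ of $P$. So \eqref{explicit} reads
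\[
-q^{\frac n2}t_n(D)=\sum_{\alpha\in\mathbb{F}_{q^n}}\eta(D(\alpha)).
\]
Take a non-square $a\in\mathbb{F}_q^\times$. As $n$ is odd, $\eta(a)=-1$. Thus the permutation $D(x)\mapsto a^{-2g-1}D(ax)$ of $\HH_{2g+1}$ changes the sign of $t_n(D)$.
\end{proof}

\section{Computing the $1$-level density}\label{density}

This section contains the proof of Theorem \ref{main}. The Fourier expansion of $\Phi$ and Lemma \ref{odd} give
\begin{equation}\label{fourier}
\big\langle\Sigma_1(\Phi,g,D)\big\rangle=\hP(0)+\frac1g\sum_{n\leq\frac N2}\hP\Big(\frac ng\Big)\big\langle t_{2n}(D)\big\rangle.
\end{equation}
For each $n$ we define $k$ and $r$ by $g=2kn+r$, $0\leq r<2n$, and we put
\[
w(r,n)=\begin{cases}1&\text{if }r<n,\\ -\frac1{q-1}&\text{if }r=n,\\ 0&\text{if }r>n.\end{cases}
\]
Thus $V=1$ contributes exactly $-(q-1)w(r,n)$ to $B_{2n-2r}(f)-qB_{2n-2r-1}(f)$.

\subsection{Evaluating $\langle t_{2n}(D)\rangle$}

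By \eqref{explicit},
\[
\big\langle t_{2n}(D)\big\rangle=-\frac1{q^nH}\sum_{f\in\MM_{2n}}\Lambda(f)S(f)=A_1+A_2+A_3,
\]
where $A_1$, $A_2$, $A_3$ collect the $f=P^j$ with $j=1$, with $j$ even, and with $j\geq3$ odd.

If $r>n$, the sums in Lemma \ref{reflection} are empty and $A_1=0$. If $r\leq n$, we sum that lemma over $P$ and apply \eqref{primes} to each $V$. This gives
\[
2n\sum_{P\in\PP_{2n}}S(P)=q^{2r-n}\Big(-(q-1)w(r,n)q^{2n}+O\big(q^{2n-2r}\cdot nq^n\big)\Big).
\]
Since $q^{2r-2g}=q^{-4kn}$, in both cases
\[
A_1=w(r,n)q^{-4kn}+O\big(\mathds{1}_{r\leq n}\,nq^n/H\big).
\]
By Lemma \ref{squares} and \eqref{ppt},
\[
A_2=-q^{-n}\sum_{d(P)|n}d(P)\Big(1-\frac1{|P|+1}+O(1/H)\Big)=-1+\gamma(n)+O(1/H).
\]
In $A_3$ the degree of $P$ is even and at most $2n/3$, so the bound in Lemma \ref{reflection} gives
\[
A_3\ll\frac1{q^nH}\sum_{d\leq 2n/3}q^{\frac{3d}2}\ll 1/H.
\]
Altogether, for every $n\geq1$,
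\begin{equation}\label{trace}
\big\langle t_{2n}(D)\big\rangle=-1+\gamma(n)+w(r,n)q^{-4kn}+O\big((1+\mathds{1}_{r\leq n}\,nq^n)q^{-2g-1}\big).
\end{equation}

\subsection{Combining the terms}

When $r=0$, the term $w(r,n)q^{-4kn}=q^{-2g}$ is absorbed by the error in \eqref{trace}. Let $M\geq0$ be an upper bound for those $n\leq N/2$ which have $r\leq n$. Inserting \eqref{trace} in \eqref{fourier}, we get
\begin{align}\label{all}
\big\langle\Sigma_1(\Phi,g,D)\big\rangle={}&\hP(0)-\frac1g\sum_{n\leq\frac N2}\hP\Big(\frac ng\Big)+c(\Phi,g)\\
&+\frac1g\sum_{\substack{n\leq N/2\\ 1\leq r\leq n}}\hP\Big(\frac ng\Big)w(r,n)q^{-4kn}+O\Big(\frac Ngq^{M-2g-1}\Big).\nonumber
\end{align}
It remains to sort the last sum by the value of $k$. Since $r=g-2kn$,
\begin{equation}\label{sort}
r=n\iff n=\frac g{2k+1},\qquad 1\leq r<n\iff\frac{g+1}{2k+1}\leq n\leq\frac{g-1}{2k},
\end{equation}
with no upper bound on $n$ when $k=0$. A term with $k>K'$ has $2n\leq\frac{g-1}{K'+1}$ and $q^{-4kn}\leq q^{2n-2g}$. So for any $K'\geq0$ these terms contribute
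\begin{equation}\label{tail}
O\big(q^{\frac{g-1}{K'+1}-2g}/g\big).
\end{equation}

Suppose that $\frac{2g}{2K+1}\leq N\leq\frac{2g-1}{2K-1}$. If $n\leq N/2$ and $r\leq n$, then
\[
(2K-1)n<g\leq(2k+1)n,
\]
so $k\geq K$ and hence $n\leq\frac g{2K}$. We may thus take $M=\min\{\frac N2,\frac g{2K}\}$. Moreover $N/g\leq2/K$, and $\frac g{2k+1}\leq\frac N2$ for all $k\geq K$. Now \eqref{all}, \eqref{sort} and \eqref{tail} give the first formula of Theorem \ref{main}.

If $2g\leq N<4g$, take $M=N/2$ and $K'=0$. Both errors are then $O(q^{\frac N2-2g-1})$. By \eqref{sort}, the terms with $k=0$ add up to
\[
-\frac{\hP(1)}{g(q-1)}+\frac1g\sum_{g<n\leq\frac N2}\hP\Big(\frac ng\Big).
\]
This gives the second formula and completes the proof of Theorem \ref{main}.\qed

\section{Computing the pair correlation}\label{pair}

We turn to Theorem \ref{pairthm}. The Fourier expansion is now
\begin{equation}\label{fourier2}
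\big\langle\Sigma_2(\Phi,g,D)\big\rangle=\hP(0)+\frac1{2g^2}\sum_{n\leq N}\hP\Big(\frac n{2g}\Big)\big\langle t_n(D)^2\big\rangle.
\end{equation}
Fix $n<2g$. In this section $k$ and $r$ are defined by $g=kn+r$ with $1\leq r\leq n$, and we put
\[
T(n)=(k+1)w(r,n)q^{-2kn},\qquad E(n)=gnq^n/H.
\]
By \eqref{explicit},
\[
\big\langle t_n(D)^2\big\rangle=\frac1{q^nH}\sum_{f_1,f_2\in\MM_n}\Lambda(f_1)\Lambda(f_2)S(f_1f_2)=C_1+C_2+C_3.
\]
Here $C_1$ comes from the pairs with $f_1f_2=\square$, $C_2$ from the pairs of distinct primes, and $C_3$ from the rest.

\subsection{Evaluating $C_1$}

For $P\neq Q$, removing two Euler factors in the proof of Lemma \ref{squares} gives
\[
S(P^2Q^2)=\sum_{i,j\geq0}(-1)^{i+j}|\HH_{2g+1-id(P)-jd(Q)}|=\frac{H|P||Q|}{(|P|+1)(|Q|+1)}+O(g),
\]
because each $\varepsilon_m$ with $m\leq1$ occurs at most $2g+2-m$ times. Together with Lemma \ref{squares} and \eqref{ppt}, this shows that $C_1=\Delta(n)+O(E(n))$.

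\subsection{Evaluating $C_2$}

Let $F=PQ$ with $P\neq Q$ in $\PP_n$. The denominator in Lemma \ref{series} is $(1-u^{2n})^2$, so
\[
S(F)=\sum_{j\geq0}(j+1)\big(b_{2(g-jn)+1}-b_{2(g-jn)}\big).
\]
A term vanishes unless $0\leq g-jn\leq n$. This leaves $j=k$, and also $j=k+1$ if $r=n$. We reflect the first of these and use $b_m=B_m(F)$ for $m<2n$, obtaining
\begin{align*}
S(F)={}&(k+1)q^{2r-n}\big(B_{2n-2r}(F)-qB_{2n-2r-1}(F)\big)\\
&+\mathds{1}_{r=n}(k+2)\sum_{V\in\HH_1}\chi_V(F).
\end{align*}
Now
\[
n^2\sum_{P\neq Q\in\PP_n}\chi_V(PQ)=\Big(n\sum_{P\in\PP_n}\chi_V(P)\Big)^2+O(nq^n).
\]
By \eqref{primes}, this is $q^{2n}(1+O(q^{-n/2}))$ for $V=1$, and $O(n^2q^n)$ for the other $V$ that occur. The latter contribute $O((k+1)n^2q^n/H)$ to $C_2$. Since $(k+1)n<3g$,
\[
C_2=-T(n)\big(1+O(q^{-\frac n2})\big)+O(E(n)).
\]

\subsection{Bounding $C_3$}

Here $f_1$ and $f_2$ are powers of distinct primes $P$ and $Q$, and are not both prime. The square-free part $F$ of $f_1f_2$ is $P$, $Q$ or $PQ$, and its degree is an even number $2l\leq2n$. If $F=PQ$, then $B_m(f_1f_2)=B_m(F)$. If, say, $F=Q$, then the sum $B_m(f_1f_2)$ is $B_m(F)$ restricted to $P\nmid V$, which divides the generating series by $1+\chi_F(P)u^{d(P)}$. In every case Lemma \ref{series} gives
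\[
\sum_{m\geq0}B_m(f_1f_2)u^m=\frac{\NN_F(u)}{(1\pm u^{d_1})(1\pm u^{d_2})}
\]
for some signs and some $d_1,d_2\geq1$. The coefficient of $u^m$ in the reciprocal of the denominator is at most $m+1$ in absolute value. Trivially $b_m\ll q^m$, so $b_m=-q^{m-l}b_{2l-m}\ll q^l$. It follows that $S(f_1f_2)\ll gn|F|^{1/2}$.

Write $|F|^{1/2}=\rho(f_1)\rho(f_2)$, where $\rho(P^j)$ is $|P|^{1/2}$ for odd $j$ and $1$ for even $j$. The sum of $\Lambda(f)\rho(f)$ over the primes of degree $n$ is at most $q^{3n/2}$. Over the other $f\in\MM_n$ it is at most $q^{n/2}+\sum_{d\leq n/3}q^{3d/2}\ll q^{n/2}$. Hence $C_3\ll E(n)$.

\subsection{Combining the terms}

We have shown that
\begin{equation}\label{trace2}
\big\langle t_n(D)^2\big\rangle=\Delta(n)-T(n)+O\big(|T(n)|q^{-\frac n2}\big)+O(E(n)).
\end{equation}
The last error contributes $O(q^{N-2g-1})$ to \eqref{fourier2}. For $n\leq g$ we have $k+1\leq2g/n$, so $T(n)\ll\frac gnq^{2n-2g-1}$. As $q^y/y$ is increasing for $y\geq1$,
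\begin{equation}\label{Tsum}
\sum_{n\leq y}|T(n)|q^{-\sigma n}\ll\frac gy\,q^{(2-\sigma)y-2g-1}\qquad\big(0<y\leq g,\ \sigma\in\{0,\tfrac12\}\big).
\end{equation}

Set $K=0$ in the case $g\leq N<2g$. Every $n\leq N$ has $k\geq K$, with equality if $n\geq\frac{g+1}{K+1}$. We sum a geometric series over these last $n$, and use \eqref{Tsum} with $y=\frac g{K+1}$ for the others. This yields
\[
\sum_{n\leq N}|T(n)|q^{-\frac n2}\ll(K+1)q^{\frac{3g}{2(K+1)}-2g}\Big(q^{-1}+q^{-\frac{4K+1}{2K+2}}\Big),
\]
which accounts for the first error in each formula of the theorem. The terms $-T(n)$ are sorted by $k$ using
\[
r=n\iff n=\frac g{k+1},\qquad1\leq r<n\iff\frac{g+1}{k+1}\leq n\leq\frac{g-1}k,
\]
again with no upper bound when $k=0$. Note that $\frac g{k+1}\leq N$ for all $k\geq K$.

Let $K\geq1$. The terms with $k>K'$ are bounded by \eqref{Tsum} with $y=\frac{g-1}{K'+1}$ and $\sigma=0$, which gives the error involving $K'$. In the remaining terms we drop the condition $n\leq\frac{g-1}k$. This changes \eqref{fourier2} by
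\[
\ll g^{-2}\sum_{1\leq k<g}(k+1)q^{-2g}\ll q^{N-2g-1},
\]
and the first formula follows.

Finally let $K=0$. The terms with $k=0$ are those displayed in the second formula. If $k\geq1$, then $n<g$, $k+1\leq g$ and $r+n\leq g$. Thus $2r\leq g$, with strict inequality unless $r=n$, and so $T(n)\ll gq^{-g-1}$. These terms contribute $O(q^{-g-1})=O(q^{N-2g-1})$ to \eqref{fourier2}, and Theorem \ref{pairthm} is proved.\qed

\end{document}
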